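\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Harmonic measure on critical Galton--Watson trees\\ has strictly monotone dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harmonic measure at height $n$ of a critical Galton--Watson tree is the law of the first point of that generation visited by simple random walk. For offspring laws attracted to a stable law of index $\alpha\in(1,2]$, Lin proved in 2014 that it lives on about $n^{\beta_\alpha}$ of the roughly $n^{1/(\alpha-1)}$ available vertices, and asked whether $\beta_\alpha$ is monotone in $\alpha$. We prove that $\beta_\alpha$ is strictly decreasing and that $(\alpha-1)\beta_\alpha$ is strictly increasing, and we identify the limit as $\alpha\downarrow1$. We also prove that, on percolation clusters of a regular tree, the dimension of harmonic measure is strictly increasing in the percolation parameter. The proofs use transfer operators of squared Bessel type, a maximum principle, and stochastic dominance.
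\end{abstract}

\section{Introduction}

Random walk on an irregular tree does not spread evenly over the boundary. It favours well-conducting branches, and its exit distribution, the harmonic measure, is carried by a small subset. For supercritical Galton--Watson trees this dimension drop was proved by Lyons, Pemantle and Peres \cite{LPP95,LPP96}.

For critical trees with finite variance, Curien and Le Gall \cite{CLG} proved that harmonic measure at height $n$ is carried by about $n^{\beta_2}$ vertices, where $\beta_2$ is universal and numerically close to $0.78$. Lin \cite{Lin14} extended this to offspring laws attracted to an $\alpha$-stable law, obtaining an exponent $\beta_\alpha<1/(\alpha-1)$. He also proved that $\beta_\alpha$ stays bounded as $\alpha\downarrow1$, although the dimension $1/(\alpha-1)$ of the boundary diverges.

Lin asked whether $\beta_\alpha$ is monotone, and how it behaves as $\alpha\downarrow 1$. He showed that the underlying conductances are stochastically decreasing in $\alpha$, and later \cite{Lin18} that a different exponent, describing the mass of a uniformly chosen vertex, is decreasing. To our knowledge the question for $\beta_\alpha$ has remained open. We answer it here.

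We also treat the supercritical counterpart. On percolation clusters of a regular tree, the speed of simple random walk is known to increase with the percolation parameter \cite{CZ}, and the clusters themselves are stochastically ordered \cite{LPS}. The dimension of harmonic measure, which together with the speed determines the cutoff time on the giant component of a random graph \cite{BLPS}, is more delicate. We show by example that a larger tree can have a smaller dimension, so neither of our monotonicity results follows from a coupling of trees.

The strategy is borrowed from Liu \cite{Liu}, who proved that the continuous-time weakly self-avoiding walk on $\mathbb Z$ has a monotone escape speed. He expresses the speed through the positive eigenfunction of a Bessel transfer operator, moves along a curve on which the eigenvalue is constant, and finds the sign of the change by stochastic dominance. We find the same structure for harmonic measure. The new difficulty is that the potential in our operator is not explicit: it solves a nonlinear equation, and we have to determine how it responds to the parameter.

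\subsection{The models and main results}

\emph{Critical trees.} Fix a non-degenerate offspring law of mean one in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Condition the tree to reach generation $n$, and let $\mu_n$ be the hitting distribution of that generation for simple random walk from the root. By \cite{CLG,Lin14}, there is a constant $\beta_\alpha>0$, depending only on $\alpha$, such that for each $\delta>0$,
\[
\mu_n\{v: n^{-\beta_\alpha-\delta}\le\mu_n(v)\le n^{-\beta_\alpha+\delta}\}\to1\quad\text{in probability.}
\]

The constant is described as follows. Let $N\ge2$ be an integer random variable with $\E\log N<\infty$, and consider the equation
\begin{equation}\label{rde}
C\overset{d}{=}\Big(U+\frac{1-U}{C_1+\dots+C_N}\Big)^{-1},
\end{equation}
where $U$ is uniform on $(0,1)$, the $C_i$ are copies of $C$, and all variables on the right are independent. Let $C$ be the solution obtained by iteration from $C\equiv1$ (see Lemma~\ref{lem:mean}), let $C'$ be an independent copy, and put
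\begin{equation}\label{beta}
\beta(N)=\frac12\bigg(\frac{(\E C)^2}{\E\big[CC'/(C+C'-1)\big]}-1\bigg).
\end{equation}
Let $N_\alpha$ have generating function
\begin{equation}\label{falpha}
f_\alpha(r)=\frac{(1-r)^\alpha-1+\alpha r}{\alpha-1}\quad(1<\alpha\le2),\qquad f_1(r)=r+(1-r)\log(1-r).
\end{equation}
Lin \cite{Lin14} proved that for $\alpha\in(1,2]$ and $N=N_\alpha$, equation \eqref{rde} has a unique solution on $[1,\infty)$, and that $\beta_\alpha=\beta(N_\alpha)$. We \emph{define} $\beta_1=\beta(N_1)$, where $\P(N_1=k)=1/(k(k-1))$ for $k\ge2$.

Our main result is the following theorem. Part (ii) concerns the ratio of the dimension of harmonic measure to that of the boundary.

\begin{theorem}\label{thm:main}
On the interval $[1,2]$:
\begin{enumerate}
\item[(i)] $\alpha\mapsto\beta_\alpha$ is strictly decreasing;
\item[(ii)] $\alpha\mapsto(\alpha-1)\beta_\alpha$ is strictly increasing;
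\item[(iii)] $\alpha\mapsto\beta_\alpha$ is continuous, and in particular $\lim_{\alpha\downarrow1}\beta_\alpha=\beta_1<\infty$.
\end{enumerate}
Consequently $\beta_2<\beta_\alpha<\min\{\beta_1,\beta_2/(\alpha-1)\}$ for $1<\alpha<2$.
\end{theorem}

\noindent
\emph{Supercritical trees.} Let $\lambda>0$, and consider a Galton--Watson tree with offspring variable $\nu$ of finite mean $m>\max\{1,\lambda\}$. The $\lambda$-biased walk chooses its next step with weight $\lambda$ for the parent and weight $1$ for each child. It is transient on the event of survival \cite{Lyons}. Attach a parent to the root, and let $B$ be the probability, given the tree, that the walk from the root never visits this parent. Then
\begin{equation}\label{rde2}
B=\frac{S}{\lambda+S},\qquad S=B_1+\dots+B_\nu,
\end{equation}
where $B_i$ is the same quantity for the $i$th subtree.

On survival, harmonic measure on the boundary has an almost surely constant dimension $d$ in the metric $e^{-|x\wedge y|}$. With $S'$ an independent copy of $S$,
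\begin{equation}\label{dim}
d=\frac{\E[\kappa(S,S')\log(\lambda+S)]}{\E\,\kappa(S,S')},\qquad
\kappa(S,S')=\frac{SS'}{(\lambda+S)(\lambda+S')-\lambda},
\end{equation}
where $\kappa=0$ if $SS'=0$. This is due to \cite{LPP95} for $\lambda=1$ and to \cite{Lin19,Rou} in general. It is usually stated for trees without leaves. Deleting all finite subtrees from a surviving tree gives a leafless Galton--Watson tree with the same $S$ and the same harmonic measure, so \eqref{dim} holds with leaves too.

\begin{theorem}\label{thm:perc}
Fix $\lambda>0$.
\begin{enumerate}
\item[(i)] Let $b\ge2$ and $\nu\sim\mathrm{Bin}(b,p)$. Then $d$ is strictly increasing in $p$ on the range $bp>\max\{1,\lambda\}$.
\item[(ii)] Let $\nu\sim\mathrm{Poisson}(c)$. Then $d$ is strictly increasing in $c$ on the range $c>\max\{1,\lambda\}$.
\end{enumerate}
\end{theorem}

In all these families the offspring laws are stochastically ordered. The next theorem shows that this is not enough. We write $\preccurlyeq$ for stochastic dominance.

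\begin{theorem}\label{thm:counter}
\begin{enumerate}
\item[(i)] There are bounded $\hat N\preccurlyeq N$ with $\beta(N)<\beta(\hat N)$.
\item[(ii)] For $\lambda=1$, there are bounded supercritical offspring variables $1\le\hat\nu\preccurlyeq\nu$ whose dimensions satisfy $d<\hat d$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:op}, we write both dimensions as expectations of decreasing functions under laws built from positive eigenfunctions. In Section~\ref{sec:crit}, we compare these laws for critical trees by a maximum principle and prove Theorem~\ref{thm:main}. In Section~\ref{sec:perc}, we compare them for supercritical trees by interpolating between two Markov chains and prove Theorem~\ref{thm:perc}. Theorem~\ref{thm:counter} is proved in Appendix~\ref{app}.

\section{Dimension and transfer operators}\label{sec:op}

In this section, we obtain the two eigenfunction representations. Throughout, ``increasing'' and ``decreasing'' are meant in the weak sense unless we say ``strictly''.

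\subsection{Critical trees}

Let $N\ge2$ have generating function $f$, with $\E\log N<\infty$.

\begin{lemma}\label{lem:mean}
The iteration of \eqref{rde} from $C^{(0)}=1$ increases to a solution $C$. It satisfies $1<C\le1/U$ and $\E C<\infty$, and
\begin{equation}\label{mean}
\E\log N\le\E C\le1+\E\log N+\log\E C.
\end{equation}
\end{lemma}

\begin{proof}
Realise all iterates $C^{(n)}$ on one tree whose vertices carry independent copies of $(N,U)$. The right-hand side of \eqref{rde} increases with $\Sigma=C_1+\dots+C_N$, and lies in $(1,1/U]$ when $\Sigma\ge2$. Hence the iterates increase to a solution.

Integration over $U$ gives
\[
\int_0^1\frac{du}{u+(1-u)/\Sigma}=\log\Sigma+\frac{\log\Sigma}{\Sigma-1}\in[\log\Sigma,1+\log\Sigma].
\]
Since $\Sigma\ge N$, this gives the lower bound. By Jensen's inequality given $N$, the means $x_n=\E C^{(n)}$ satisfy $x_n\le x_{n+1}\le1+\E\log N+\log x_n$. They are therefore bounded, and the upper bound follows on letting $n\to\infty$.
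\end{proof}

For $t\ge0$, define
\[
\varphi(t)=\E e^{-tC},\qquad \psi(t)=-e^t\varphi'(t)=\E\big[Ce^{-t(C-1)}\big],\qquad V(t)=f'(\varphi(t)).
\]
For $t>0$, put $q(t)=-t\psi'(t)/\psi(t)$. Let $\pi$ be the probability density on $(0,\infty)$ proportional to $e^{-t}\psi(t)^2$.

\begin{proposition}\label{prop:crit}
\begin{enumerate}
\item[(i)] For $t>0$,
\begin{gather}
\varphi-f(\varphi)=-te^{-t}\psi',\label{ode}\\
t\psi''+(1-t)\psi'+(V-1)\psi=0.\label{eigen}
\end{gather}
\item[(ii)] The function $q(t)/t$ is decreasing, and
\begin{equation}\label{betapi}
\beta(N)=\int_0^\infty\frac{q(t)}t\,\pi(t)\,dt.
\end{equation}
\end{enumerate}
\end{proposition}

Equation \eqref{ode} for $N=N_\alpha$ with $\alpha>1$ is from \cite{CLG,Lin14}. We include its proof because we need other laws as well.

\begin{proof}
(i) Write $1-U=e^{-s}$, where $s$ is a standard exponential variable. Then $C$ has the law of $\Phi_s(\Sigma)$, where $\Phi_s(x)=(1-e^{-s}+e^{-s}/x)^{-1}$. Since $\Phi_0(x)=x$ and $\partial_s\Phi_s=\Phi_s-\Phi_s^2$, integration by parts in $s$ gives
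\[
\E e^{-tC}-\E e^{-t\Sigma}=t\,\E\big[C(C-1)e^{-tC}\big].
\]
This is \eqref{ode}. Differentiating it gives \eqref{eigen}.

\smallskip\noindent
(ii) The Laplace transform $\psi$ is log-convex, so $q/t=-\psi'/\psi$ is decreasing. By Tonelli's theorem and by differentiation of $e^{-t}\psi^2$, respectively,
\[
\int_0^\infty e^{-t}\psi^2\,dt=\E\frac{CC'}{C+C'-1},\qquad
\int_0^\infty\Big(1+\frac{2q}t\Big)e^{-t}\psi^2\,dt=\psi(0)^2=(\E C)^2.
\]
Substituting these into \eqref{beta} gives \eqref{betapi}.
\end{proof}

\subsection{Supercritical trees}\label{sec:super}

Now let $f$ be the generating function of $\nu$. We reuse the letters $\varphi$ and $V$ for the analogous objects, and set
\[
\varphi(t)=\E e^{-tB},\qquad V(t)=f'(\varphi(t)),\qquad W(t)=e^{(\lambda-1)t}V(t),\qquad y(t)=\E[Se^{-tS}].
\]
With $I_0$ and $K_0$ the modified Bessel functions, define
\[
k(t,s)=e^{-\lambda(t+s)}I_0(2\sqrt{\lambda ts}),\qquad
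\omega(x)=\frac{K_0(2\sqrt{\lambda x})}{I_0(2\sqrt{\lambda x})}.
\]
The function $\omega$ is positive and strictly decreasing, and it does not depend on the offspring law.

\begin{proposition}\label{prop:super}
\begin{enumerate}
\item[(i)] We have $y(t)=W(t)\int_0^\infty k(t,s)y(s)\,ds$. Thus
\[
\mathsf p(t,s)=W(t)k(t,s)y(s)/y(t)
\]
is a strictly positive Markov transition density.
\item[(ii)] The chain with this density is reversible and has a stationary version $(T_j)$ in which $(T_0,T_1)$ has density proportional to $y(t)k(t,s)y(s)$. For this version,
\begin{equation}\label{dchain}
d=\tfrac12\log\lambda+\E\,\omega(T_0T_1).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The power series of $I_0$ gives
\[
\int_0^\infty k(t,s)e^{-sS}\,ds=\frac{e^{(1-\lambda)t}}{\lambda+S}\,e^{-tB}.
\]
Multiplying by $S$ and taking expectations yields $\int k(t,s)y(s)\,ds=-e^{(1-\lambda)t}\varphi'(t)$. On the other hand, $\E e^{-tS}=f(\varphi(t))$ by \eqref{rde2}, so $y=-V\varphi'$.

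\smallskip\noindent
(ii) For $a,a'>0$ with $aa'>\lambda$,
\begin{align*}
\iint e^{-at-a's}I_0(2\sqrt{\lambda ts})\,dt\,ds&=\frac1{aa'-\lambda},\\
\iint e^{-at-a's}K_0(2\sqrt{\lambda ts})\,dt\,ds&=\frac{\log(aa'/\lambda)}{2(aa'-\lambda)}.
\end{align*}
The first identity follows from the power series. The second follows from $2K_0(2\sqrt{\lambda ts})=\int_0^\infty e^{-\lambda tx-s/x}\,dx/x$.

We use them with $a=\lambda+S$ and $a'=\lambda+S'$ on the event $SS'>0$. If $\lambda\ge1$, then $aa'>\lambda$ and $\kappa\le1$. If $\lambda<1$, comparison with a half-line gives $B\ge1-\lambda$ on survival, and hence $S\ge1-\lambda$. Then $aa'\ge1$ and $\kappa\le1/(1-\lambda)$. In both cases,
\[
\iint y(t)k(t,s)y(s)\,dt\,ds=\E\kappa\in(0,\infty).
\]
By symmetry in $S$ and $S'$,
\[
\iint y(t)k(t,s)y(s)\,\omega(ts)\,dt\,ds=\E\big[\kappa\,(\log(\lambda+S)-\tfrac12\log\lambda)\big].
\]
The measure $(y^2/W)\,dt$ is reversible for $\mathsf p$ and has mass $\E\kappa$. Now \eqref{dchain} follows from \eqref{dim}.
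\end{proof}

\begin{remark}
For $\lambda=1$, the kernel $k$ is the Ray--Knight kernel used in \cite{Liu}, namely the transition density of a squared Bessel process of dimension two, suitably scaled. The operator $t\partial_t^2+(1-t)\partial_t$ in \eqref{eigen} generates the same process with a linear drift. In both settings the eigenvalue is the same for every offspring law, and the law enters only through the potential $V$.
\end{remark}

\section{Monotonicity in the stability index}\label{sec:crit}

In this section, we prove Theorem~\ref{thm:main}. Section~\ref{sec:red} turns \eqref{eigen} into a first-order system and gives a comparison lemma for it. Section~\ref{sec:dom} uses the lemma to order the densities $\pi$, first at a common scale and then after rescaling.

\subsection{Reduction}\label{sec:red}

Since $N\ge2$, the derivative $f'$ maps $(0,1)$ bijectively onto $(0,\E N)$. We define a positive function $H$ on $(0,\E N)$ by
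\[
H(f'(r))=f''(r)\,(r-f(r)).
\]
For the stable family with $\alpha>1$, we have
\[
f_\alpha'(r)=\frac{\alpha}{\alpha-1}\big(1-(1-r)^{\alpha-1}\big),\qquad
f_\alpha''(r)=\alpha(1-r)^{\alpha-2},\qquad
r-f_\alpha(r)=\frac{1-r}{\alpha}f_\alpha'(r).
\]
Also $f_1'(r)=-\log(1-r)$. Hence, for all $\alpha\in[1,2]$,
\begin{equation}\label{logistic}
H_\alpha(v)=v\Big(1-\frac{\alpha-1}{\alpha}\,v\Big).
\end{equation}
This expression is strictly decreasing in $\alpha$, which is the source of the monotonicity.

Call a smooth function $q:(0,\infty)\to(0,1)$ \emph{admissible} if
\[
q(0+)=0,\qquad\int_0^1\frac{q(t)}t\,dt<\infty,\qquad\int_1^\infty\frac{q(t)}t\,dt=\infty.
\]

\begin{lemma}\label{lem:system}
The function $q=-t\psi'/\psi$ is admissible, and
\begin{equation}\label{system}
q'=V-1+q+\frac{q^2}t,\qquad V'=-\frac{H(V)}q,\qquad q\le\frac{H(V)}V.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ode}, $q=(\varphi-f(\varphi))/(-\varphi')$. Since $-\varphi'\ge\varphi$, we get $0<q<1$ and $q(0+)=0$. The integral $\int_0^tq(s)\,ds/s=\log(\psi(0)/\psi(t))$ is finite, and it diverges as $t\to\infty$ because $C>1$.

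The first equation in \eqref{system} is the Riccati form of \eqref{eigen}. The second follows from $V'=f''(\varphi)\varphi'$ and the formula for $q$. Finally, $V$ is a power series in $\varphi$ with non-negative coefficients and no constant term. So $-\varphi'\ge\varphi$ implies $-V'\ge V$, which is the stated inequality.
\end{proof}

\begin{lemma}\label{lem:max}
Let $\gamma\ge0$, let $q_1,q_2$ be admissible, and define $Z_i$ by
\[
q_i'=Z_i+\gamma q_i+q_i^2/t.
\]
Suppose that $Z_1'(t)<Z_2'(t)$ at every $t$ where both $q_1(t)\le q_2(t)$ and $Z_1(t)=Z_2(t)$. Then $q_1>q_2$ everywhere.
\end{lemma}

\begin{proof}
Let
\[
\rho(t)=\exp\Big(-\gamma t-\int_0^t\frac{q_1(s)+q_2(s)}s\,ds\Big),\qquad w=\rho\,(q_1-q_2).
\]
Then $w'=\rho\,(Z_1-Z_2)$, and $w$ tends to zero at $0$ and at $\infty$. If $w$ is not everywhere positive, it therefore attains a non-positive minimum at some $t\in(0,\infty)$. At that point $q_1\le q_2$ and $Z_1=Z_2$. By hypothesis $w''=\rho\,(Z_1'-Z_2')<0$, which is impossible at a minimum.
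\end{proof}

\subsection{Stochastic dominance}\label{sec:dom}

We use the standard fact that if the ratio $\pi/\hat\pi$ of two probability densities is decreasing, then $\pi\preccurlyeq\hat\pi$. Hats will denote objects attached to a second offspring law.

\begin{proposition}\label{prop:compare}
Let $N,\hat N\ge2$ have finite logarithmic moments. If $H>\hat H$ on their common domain, then $q>\hat q$ and $\beta(N)>\beta(\hat N)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:max} to $(q,\hat q)$ with $\gamma=1$, so that the functions $Z_i$ are $V-1$ and $\hat V-1$. At a point where $q\le\hat q$ and $V=\hat V=v$,
\[
V'=-H(v)/q<-\hat H(v)/\hat q=\hat V'.
\]
Hence $q>\hat q$. It follows that $\psi/\hat\psi$ is decreasing, so $\pi\preccurlyeq\hat\pi$. By Proposition~\ref{prop:crit}(ii),
\[
\beta(N)=\int\frac qt\,\pi\,dt>\int\frac{\hat q}t\,\pi\,dt\ge\int\frac{\hat q}t\,\hat\pi\,dt=\beta(\hat N).\qedhere
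\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Each $N_\alpha$ with $\alpha\in[1,2]$ has a finite logarithmic moment. Combine \eqref{logistic} with Proposition~\ref{prop:compare}.
\end{proof}

For part (ii) we need one a priori bound.

\begin{lemma}\label{lem:barrier}
If $N=N_\alpha$ with $\alpha\in[1,2]$, then $q^2/t\le2(1-q)$.
\end{lemma}

\begin{proof}
Let $s=\sqrt{t^2+2t}$ and $\bar q=s-t$. This function is admissible, and it satisfies $\bar q^2/t=2(1-\bar q)$ and $\bar q'=(1-\bar q)/s$. It suffices to show that $\bar q>q$. We have
\[
\bar q'=\bar V-1+\bar q+\frac{\bar q^2}t,\qquad\text{where}\quad\bar V=(1-\bar q)\,\frac{1-s}s.
\]
Consider a point where $\bar q\le q$ and $\bar V=V$. Since $V>0$, we have $t<s<1$ there. Using $s'=(1+t)/s$ and $t(s+t)/2<1$, we find
\[
-\frac{\bar V'}{\bar V}=\frac1s+\frac{s'}s+\frac{s'}{1-s}>\frac{1+s+t}{s^2}>\frac{(s+t)(1+t/2)}{s^2}=\frac1{\bar q}.
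\]
On the other hand, \eqref{logistic} and \eqref{system} give $-V'/V\le1/q\le1/\bar q$. Thus $\bar V'<V'$, and Lemma~\ref{lem:max} applies with $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The value at $\alpha=1$ is zero, so we may assume $\eps=\alpha-1>0$. We change variables by $t=\eps\tau$, and write $q_\eps(\tau)=q(\eps\tau)$ and $V_\eps(\tau)=V(\eps\tau)$. The function $q_\eps$ is admissible. With dots for $\tau$-derivatives, \eqref{logistic} and \eqref{system} become
\[
\dot q_\eps=Z_\eps+\frac{q_\eps^2}\tau,\qquad
\dot V_\eps=-\frac{\eps V_\eps}{q_\eps}\Big(1-\frac{\eps V_\eps}{1+\eps}\Big),\qquad
\text{where}\quad Z_\eps=\eps(V_\eps-1+q_\eps).
\]
By the definition of $Z_\eps$ and the inequality in \eqref{system},
\begin{equation}\label{signs}
Z_\eps+\eps(1-q_\eps)=\eps V_\eps>0,\qquad
\frac{1-q_\eps-Z_\eps}{1+\eps}=1-\frac{\eps V_\eps}{1+\eps}-q_\eps\ge0.
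\end{equation}
Substituting these identities into $\dot Z_\eps=\eps(\dot V_\eps+\dot q_\eps)$ gives $\dot Z_\eps=-J(\eps,q_\eps,Z_\eps)$, where
\begin{equation}\label{J}
J(\eps,x,z)=\frac\eps{1+\eps}\,\big(z+\eps(1-x)\big)\,\frac{1-x-z}x+\eps^2(1-x)-\frac{\eps x^2}\tau.
\end{equation}

Let $0<\delta<\eps\le1$. We verify the hypothesis of Lemma~\ref{lem:max} for $(q_\eps,q_\delta)$ with $\gamma=0$. Consider a point where $q_\eps\le q_\delta$ and $Z_\eps=Z_\delta=z$. By \eqref{signs} for $\delta$, the three factors in the first term of \eqref{J} are non-negative whenever the first argument is at least $\delta$ and $0<x\le q_\delta$. In this range each factor is increasing in the first argument and decreasing in $x$. The other two terms of \eqref{J} are also decreasing in $x$. Therefore
\begin{align*}
J(\eps,q_\eps,z)-J(\delta,q_\delta,z)&\ge J(\eps,q_\delta,z)-J(\delta,q_\delta,z)\\
&\ge(\eps-\delta)\Big((\eps+\delta)(1-q_\delta)-\frac{q_\delta^2}\tau\Big)>0.
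\end{align*}
The last inequality holds because $q_\delta^2/\tau\le2\delta(1-q_\delta)$ by Lemma~\ref{lem:barrier}. Thus $\dot Z_\eps<\dot Z_\delta$, and Lemma~\ref{lem:max} gives $q_\eps>q_\delta$ everywhere.

In the variable $\tau$, the density $\pi$ becomes
\[
\pi_\eps(\tau)\propto\exp\Big(-\eps\tau-2\int_0^\tau\frac{q_\eps(s)}s\,ds\Big).
\]
The ratio $\pi_\eps/\pi_\delta$ is decreasing, so $\pi_\eps\preccurlyeq\pi_\delta$. Since $q_\delta(\tau)/\tau$ is decreasing, \eqref{betapi} gives
\[
\eps\beta_{1+\eps}=\int\frac{q_\eps}\tau\,\pi_\eps\,d\tau>\int\frac{q_\delta}\tau\,\pi_\eps\,d\tau\ge\int\frac{q_\delta}\tau\,\pi_\delta\,d\tau=\delta\beta_{1+\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
For $1<\alpha<\alpha'\le2$, parts (i) and (ii) give $1<\beta_\alpha/\beta_{\alpha'}<(\alpha'-1)/(\alpha-1)$. This proves continuity on $(1,2]$.

At $\alpha=1$ we use the monotone coupling of \cite{Lin14}. Expanding $(1-f_\alpha(r))/(1-r)$ shows that
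\[
\P(N_\alpha>k)=\frac1k\prod_{j=1}^{k-1}\Big(1-\frac{\alpha-1}j\Big),\qquad k\ge1.
\]
So we can arrange that $N_\alpha\uparrow N_1$ as $\alpha\downarrow1$ at every vertex of the tree in Lemma~\ref{lem:mean}. Each iterate $C^{(n)}$ then increases to its counterpart at $\alpha=1$. The iterates also increase in $n$, so exchanging the two suprema shows that $C$ converges in the same way. The function $xx'/(x+x'-1)$ is increasing in both variables on $[1,\infty)^2$. Hence both expectations in \eqref{beta} converge by monotone convergence, and their limits are finite by Lemma~\ref{lem:mean}.
\end{proof}

\section{Monotonicity under percolation}\label{sec:perc}

In this section, we prove Theorem~\ref{thm:perc}, using the notation of Section~\ref{sec:super}. Section~\ref{sec:cross} reduces the theorem to the statement that two potentials cross only once, and proves that statement. Section~\ref{sec:chain} supplies the stochastic dominance argument behind the reduction.

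Both steps use the following instance of total positivity \cite{Karlin}. If $F(x)=\sum_{j\ge0}a_jx^j$ is entire with positive coefficients and $0<t<t'$, then
\begin{equation}\label{tp}
s\mapsto F(t's)/F(ts)\quad\text{is increasing and at least }1.
\end{equation}
Indeed, the ratio is the mean of $(t'/t)^j$ under weights proportional to $a_j(ts)^j$, and this distribution of $j$ increases stochastically with $s$.

\subsection{Reduction}\label{sec:cross}

The theorem follows from the next proposition and lemma.

\begin{proposition}\label{prop:chain}
Consider two offspring laws with finite means greater than $\max\{1,\lambda\}$. If $\{t\ge0:V(t)>\hat V(t)\}$ is an interval containing $0$, then $d>\hat d$.
\end{proposition}

\begin{lemma}\label{lem:cross}
The hypothesis of Proposition~\ref{prop:chain} holds for $\mathrm{Bin}(b,p)$ and $\mathrm{Bin}(b,\hat p)$ when $p>\hat p$, and for $\mathrm{Poisson}(c)$ and $\mathrm{Poisson}(\hat c)$ when $c>\hat c$, in the ranges of Theorem~\ref{thm:perc}.
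\end{lemma}

\begin{proof}
\emph{Step 1.} Let $P(t,\cdot)$ be the law of a sum of a Poisson$(t)$ number of independent exponential variables of rate $\lambda$. As an operator, $P$ sends $s\mapsto e^{-sx}$ to $t\mapsto e^{-tx/(\lambda+x)}$. Define
\[
\varphi_0(t)=e^{-t},\qquad\varphi_{n+1}=P[f(\varphi_n)].
\]
Then $\varphi_n$ is the Laplace transform of the probability of reaching generation $n$ before the parent of the root. Hence each $\varphi_n$ is decreasing, and $\varphi_n\to\varphi$ pointwise.

Let $\mathcal D$ be the class of bounded continuous functions on $[0,\infty)$ whose positive part is decreasing. Equivalently, $\{h>\gamma\}$ is an initial interval, possibly empty, for every $\gamma\ge0$. The class is preserved by subtracting a non-negative constant, and by multiplying by a positive decreasing continuous function.

We claim that $P$ also preserves $\mathcal D$. Let $h\in\mathcal D$ and $\gamma\ge0$. We may assume that $\{h>\gamma\}=[0,s_0)$ with $0<s_0<\infty$, since the other cases are trivial. The law $P(t,\cdot)$ has an atom $e^{-t}$ at $0$ and density
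\[
\lambda te^{-t-\lambda s}\sum_{j\ge0}\frac{(\lambda ts)^j}{j!\,(j+1)!}
\]
on $(0,\infty)$. By \eqref{tp}, for $0<t<t'$ the likelihood ratio $r$ of $P(t',\cdot)$ to $P(t,\cdot)$ is increasing on $[0,\infty)$. Thus $(r-r(s_0))(h-\gamma)\le0$, and so
\[
Ph(t')-\gamma\le r(s_0)\,\big(Ph(t)-\gamma\big).
\]
Since also $Ph(0)=h(0)>\gamma$, the set $\{Ph>\gamma\}$ is an initial interval. This proves the claim.

\smallskip\noindent
\emph{Step 2.} In the binomial case $f(r)=(1-p+pr)^b$. Put
\[
Y_n=(bp)^{1/(b-1)}(1-p+p\varphi_n),
\]
so that $Y_n\to V^{1/(b-1)}$. In these variables the recursion reads
\begin{equation}\label{normal}
Y_{n+1}=a(p)+\tfrac1b\,P[Y_n^b],\qquad a(p)=(bp)^{1/(b-1)}(1-p).
\end{equation}
The parameter now appears only in the additive constant, and $a$ is decreasing on $[1/b,1]$.

The difference $Y_0-\hat Y_0$ is a constant plus a positive multiple of $e^{-t}$, so it belongs to $\mathcal D$. Suppose that $Y_n-\hat Y_n\in\mathcal D$. Then
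\[
Y_n^b-\hat Y_n^b=(Y_n-\hat Y_n)\sum_{j=0}^{b-1}Y_n^j\hat Y_n^{b-1-j}\in\mathcal D,
\]
because the sum is positive and decreasing. By \eqref{normal} and Step~1, $Y_{n+1}-\hat Y_{n+1}\in\mathcal D$. Passing to the limit shows that $\{V>\hat V\}$ is an initial interval. It contains $0$ because $V(0)=bp$.

\smallskip\noindent
\emph{Step 3.} In the Poisson case put $Y_n=\log c-c+c\varphi_n$, so that $Y_n\to\log V$ and
\[
Y_{n+1}=\log c-c+P[e^{Y_n}].
\]
The constant is decreasing for $c\ge1$. Moreover, $Y_n-\hat Y_n\in\mathcal D$ implies
\[
e^{Y_n}-e^{\hat Y_n}=e^{\hat Y_n}\big(e^{Y_n-\hat Y_n}-1\big)\in\mathcal D.
\]
The induction of Step~2 therefore applies, and $V(0)=c$.
\end{proof}

\subsection{Stochastic dominance}\label{sec:chain}

In \cite{Liu}, the derivative of the speed is a sum over sites of covariances, each of which has a sign. We use a finite-difference form of that argument and replace $\hat V$ by $V$ one site at a time. Each replacement preserves total mass, because both operators have eigenvalue $1$.

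\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Let $Z=\iint y(t)k(t,s)\hat y(s)\,dt\,ds$. As in Proposition~\ref{prop:super}, $Z=\E\,\kappa(S,\hat S)\in(0,\infty)$, with $S$ and $\hat S$ independent.

For $n\in\mathbb Z$, define a law $\P_n$ for $(T_j)_{j\in\mathbb Z}$ as follows. The pair $(T_n,T_{n+1})$ has density $y(t)k(t,s)\hat y(s)/Z$. From $T_n$ the sequence continues to the left with transition density $\mathsf p$, and from $T_{n+1}$ it continues independently to the right with $\hat{\mathsf p}$. For large $L$, the density of $(T_{-L},\dots,T_L)$ is
\[
\frac1Z\,y(t_{-L})\,\hat y(t_L)\prod_{-L\le j<L}k(t_j,t_{j+1})\prod_{-L<j\le n}W(t_j)\prod_{n<j<L}\hat W(t_j).
\]
Hence
\begin{equation}\label{rn}
\frac{d\P_n}{d\P_{n-1}}=\frac{V(T_n)}{\hat V(T_n)}.
\end{equation}
This ratio has mean one, so $\{V>\hat V\}=[0,t_*)$ for some $0<t_*<\infty$.

Under $\P_{n-1}$ and given $T_n=t$, the sequences to the left and right of $n$ are Markov chains started at $t$, with densities $\mathsf p$ and $\hat{\mathsf p}$. By \eqref{tp} applied to the series of $I_0$, the ratio $\mathsf p(t',s)/\mathsf p(t,s)$ is increasing in $s$ when $t<t'$, and likewise for $\hat{\mathsf p}$. Both chains can therefore be coupled monotonically in their starting point. So, for any bounded decreasing function $\chi$, the function
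\[
\chi_n(t)=\E_{n-1}[\chi(T_0T_1)\mid T_n=t]
\]
is decreasing. By \eqref{rn},
\begin{equation}\label{step}
\E_n\chi(T_0T_1)-\E_{n-1}\chi(T_0T_1)
=\E_{n-1}\bigg[\Big(\frac{V(T_n)}{\hat V(T_n)}-1\Big)\big(\chi_n(T_n)-\chi_n(t_*)\big)\bigg]\ge0,
\end{equation}
because both factors are non-negative to the left of $t_*$ and non-positive to the right.

A Markov chain with a strictly positive transition density and an invariant probability converges to equilibrium in total variation from any absolutely continuous initial law \cite[Chapter~13]{MT}. Thus the $\P_n$-law of $(T_0,T_1)$ converges to the stationary law for $\mathsf p$ as $n\to\infty$, and to that for $\hat{\mathsf p}$ as $n\to-\infty$. We sum \eqref{step} with $\chi=\min\{\omega,A\}$ and then let $A\to\infty$. By \eqref{dchain},
\[
d-\tfr12\log\lambda\ \ge\ \E_0\,\omega(T_0T_1)\ \ge\ \E_{-1}\,\omega(T_0T_1)\ \ge\ \hat d-\tfrac12\log\lambda.
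\]

It remains to show that the middle inequality is strict. All four quantities are finite, so \eqref{step} also holds with $n=0$ and $\chi=\omega$. In this case $\chi_0(t)=\int\hat{\mathsf p}(t,s)\,\omega(ts)\,ds$. This is finite for $t>0$, since $\omega$ has only a logarithmic singularity, and it is strictly decreasing because $\omega$ is. The integrand in \eqref{step} is then strictly positive on $\{T_0<t_*\}$, which has positive probability. Hence $d>\hat d$.
\end{proof}

\begin{appendices}
\section{Proof of Theorem~\ref{thm:counter}}\label{app}

Both examples mix a small offspring number $j$ with a very large one $M$. Increasing $j$ makes the vertices with $M$ children less attractive to the walk, and those vertices account for most of the dimension.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(i) For $j\in\{2,3\}$, let $N^{(j)}$ equal $j$ or $M$, each with probability $1/2$. We couple the trees for all $j$ and $M$ by using the same variables $U$ and the same choice of large or small at each vertex.

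As $M\to\infty$, \eqref{mean} gives $\E C\sim\frac12\log M$ for both values of $j$. Also, $C$ increases to a limit $C^{[j]}\le1/U$, so $\E[CC'/(C+C'-1)]$ increases to a limit $D_j$. Since $xx'/(x+x'-1)\le\min\{x,x'\}$ for $x,x'\ge1$, we have $D_j\le2$.

We have $C^{[3]}\ge C^{[2]}$, with strict inequality when the root has $j$ children. The function $xx'/(x+x'-1)$ is strictly increasing in each variable on $(1,\infty)^2$, so $D_3>D_2$. Therefore
\[
\beta(N^{(3)})/\beta(N^{(2)})\to D_2/D_3<1,
\]
although $N^{(2)}\preccurlyeq N^{(3)}$.

\smallskip\noindent
(ii) Let $p=1/10$. For $j\in\{1,2\}$, let $\nu^{(j)}$ equal $M$ with probability $p$, and $j$ otherwise. For $\lambda=1$ we have $\kappa=(1/B+1/B'-1)^{-1}$. In the same coupling, $B$ increases to a limit $B_\infty$ as $M\to\infty$, and $\kappa$ increases to a limit $\kappa_\infty$.

If the root has $j$ children, then $\log(1+S)\le\log3$. If it has $M$ children, then $S\le M$, and $\liminf S/M>0$ by monotonicity in $M$ and the law of large numbers. In the latter case $B\to1$, $\kappa\to B'_\infty$, and $\log(1+S)/\log M\to1$. By bounded convergence in \eqref{dim},
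\[
\frac d{\log M}\to\frac{p\,\E B_\infty}{\E\kappa_\infty}.
\]

For $j=1$, \eqref{rde2} shows that $L=1/B_\infty$ is geometric with parameter $p$ on $\{1,2,\dots\}$. Hence
\[
\E B_\infty=\frac{p\log(1/p)}{1-p},\qquad\E\kappa_\infty=\E\frac1{L+L'-1}=p,
\]
and the limit is $(\log10)/9>1/4$.

For $j=2$, the tree contains a binary tree, so $B_\infty'\ge1/2$ and $\kappa_\infty\ge B_\infty/2$. The limit is then at most $2p=1/5$. Thus for large $M$, the stochastically larger variable $\nu^{(2)}$ has the smaller dimension.
\end{proof}
\end{appendices}

\end{document}
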